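# A Replica-Free Stoner Theory for Dirty Ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state magnetization of a Stoner model of localized electrons. Deng and Ng recently treated this model by replacing its exchange couplings with infinite-range Gaussian variables and assuming replica symmetry. We keep the positions of the localized states and the sign and range of their couplings, and we use neither replicas nor a mean-field decoupling. For a constant density of states and $UN(0)<1$, we obtain the disorder-averaged magnetization in closed form, in every dimension $d$ and for every localization length $L$. It is positive for all $U>0$. For a smooth density of states we prove the exact order-$L^{-d}$ correction to the Stoner magnetization on both sides of the Stoner point, uniformly in the volume. Disorder enhances weak ferromagnets in $d\ge2$ and can suppress nearly saturated ones. The model has no spin-glass phase at any temperature.

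## I. INTRODUCTION

Disorder can create itinerant magnetism as well as destroy it [1,2]. Perturbative, mean-field and Monte Carlo studies find that it favors the Stoner instability [3–7], and level fluctuations magnetize quantum dots below the Stoner point [8]. When the states at the Fermi level are localized, any repulsion produces local moments, which interact through exchange [9,10].

The closest work to ours is the replica theory of Deng and Ng [11]. They estimate the mean and variance of the exchange between localized states, substitute independent Gaussian couplings with these two moments, and solve the replica-symmetric equations. They find that disorder enhances the magnetization. They also find ferromagnetism below the Stoner point, above a threshold that is $UN(0)\approx0.28$ numerically and $0.59$ in a weak-coupling expansion. A spin glass appears below the threshold and in a narrow range of temperatures. They caution that the Gaussian substitution is crude and that the weak couplings it omits may restore ferromagnetism.

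In this work we solve the model that precedes the Gaussian substitution. We derive an exact hierarchy of cavity equations in real space. For a constant density of states the hierarchy closes and gives the magnetization explicitly [Eq. (8)]. For a smooth density of states it gives a controlled expansion at every $UN(0)\neq1$ [Eq. (12)]. The threshold and the spin glass both disappear. Their absence follows simply from the sign of the exchange, so our main contribution is the two formulas.

The closure uses the independence of levels at different energies. A similar independence property makes the Brownian force model of elastic interfaces solvable in any dimension [12].

## II. FORMULATION

Consider electrons with a Hubbard repulsion $U>0$ in a random potential. Let $\phi_k$ be the single-particle eigenstates and $\xi_k$ their energies, measured from the fixed chemical potential. As in Ref. [11], we retain the repulsion within a level and the exchange between levels:

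$$
H=\sum_k\Big[(\xi_k-\tfrac12U_{kk})n_k+U_{kk}n_{k\uparrow}n_{k\downarrow}-2BS_k^z\Big]-\sum_{k\ne p}U_{kp}\,\mathbf S_k\cdot\mathbf S_p. \tag{1}
$$

Here $U_{kp}=U\sum_i|\phi_k(r_i)|^2|\phi_p(r_i)|^2\ge0$, and $B\ge0$ is a Zeeman field. The free energy of Ref. [11], with the energy shift made in its Appendix A, is the variational free energy of Eq. (1) over product states. We keep the $\mathbf S_k$ as quantum operators.

The levels are taken to be independent. Their centers and energies $(r_k,\xi_k)$ form a Poisson process of intensity $N(\xi)\,d\xi\,d^dr$ on a cubic torus of volume $V\ge L^d$. The couplings are

$$
U_{kp}=K(r_k-r_p)\ \ (k\neq p),\qquad K(r)=\frac{U}{L^d}\,\kappa(r/L),\qquad U_{kk}=\frac{aU}{L^d}, \tag{2}
$$

with $a>0$ and $K$ periodized. The shape $\kappa$ is even, continuous, strictly positive and exponentially decaying, with $\int\kappa=1$.

This is the picture from which Ref. [11] estimates the mean $U/V$ and variance $h^2/V$ of $U_{kp}$, where $h^2=\int K^2$. A Gaussian with these moments is negative with probability tending to $1/2$, whereas the couplings (2) are positive.

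We write $N_0=N(0)>0$ and $u=UN_0$, and $\mathbb E$ denotes the disorder average. The Fourier transform of $K$ is $\hat K(q)$. The symbol $\int_q$ means $V^{-1}\sum_q$, which becomes $\int d^dq/(2\pi)^d$ as $V\to\infty$.

### A. The Ground State

Every $n_k$ commutes with $H$. Let $A$ be the set of singly occupied levels. Since $\mathbf S_k\cdot\mathbf S_p\le1/4$, the energy at given occupations is lowest when all spins in $A$ point up. All $U_{kp}$ are positive, so even at $B=0$ every ground state has total spin $|A|/2$.

A level outside $A$ has lowest energy $\min(0,2\xi_k)$. Put $x_k=|\xi_k|$ and $J=K/2$. Up to a constant, the energy is $-G_f(A)$ at $f=B+U_{kk}/2$, where

$$
G_f(A)=\sum_{k\in A}\big[f(r_k)-x_k\big]+\sum_{\{k,p\}\subset A}J(r_k-r_p). \tag{3}
$$

We allow $f$ to be any bounded nonnegative function of position. Let $\Gamma(f)$ be the maximum of $G_f$ and $A_f$ its largest maximizer. Let $\rho_f(r)$ be the mean density of the levels in $A_f$. The magnetization is

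$$
M=\frac{\mathbb E|A_f|}{2V}=\frac{\rho_f}{2},\qquad f=B+\tfrac12U_{kk}.
$$

Only the symmetrized density of states enters:

$$
\bar N(x)=\tfrac12[N(x)+N(-x)],\qquad \mathcal N(y)=2\int_0^y\bar N(x)\,dx. \tag{4}
$$

### B. The Cavity Approach

Write $J_r=J(r-\cdot)$ for the field produced by a moment at $r$. The exchange field of the ground state is $\Phi_f(r)=\sum_{k\in A_f}J(r-r_k)$.

Now insert one extra level at $r$. It becomes magnetic when its $x$ is below the threshold

$$
Y_f(r)=f(r)+\Gamma(f+J_r)-\Gamma(f)=f(r)+\int_0^1\Phi_{f+tJ_r}(r)\,dt. \tag{5}
$$

This threshold includes every rearrangement of the other levels. Averaging over the Poisson process gives two exact equations, derived in Appendix A:

$$
\rho_f(r)=\mathbb E\,\mathcal N\big(Y_f(r)\big), \tag{6}
$$

$$
\mathbb EY_f=f+(\mathcal T\rho)_f,\qquad (\mathcal T\rho)_f(r)\equiv\int_0^1(J\rho_{f+tJ_r})(r)\,dt. \tag{7}
$$

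Here $J$ acts by convolution. Unlike the cavity equations on a tree [13], Eqs. (6) and (7) do not assume that the neighbors of a level are independent. When $\mathcal N$ is linear, they form a closed linear system for the family $\{\rho_f\}$.

## III. EXACT RESULTS AT ZERO TEMPERATURE

We first take $N(\xi)=N_0$ for $|\xi|<W$ and zero otherwise, and let $W\to\infty$. The following is proved in Appendix B.

**Result 1.** *For $0<u<1$ and every $d$, $L$ and $V$,*

$$
\boxed{\,M=\frac{N_0}{1-u}\left[B+\frac{U_{kk}}2+\frac{N_0}{4}\int_q\frac{\hat K(q)^2}{1-N_0\hat K(q)}\right].} \tag{8}
$$

*The right side is also an upper bound for every integrable density of states with $\bar N\le N_0$.*

The susceptibility therefore keeps exactly its Stoner value, and disorder acts as an additional magnetic field. The term $U_{kk}/2$ describes the isolated moments of Refs. [9,10].

The integral is the energy that a moment gains by polarizing its surroundings. Its lowest order, $N_0h^2/4$, counts pairs of levels that become magnetic together. The higher orders are closed exchange loops in space, and all are positive. Such ring sums occur as an approximate Onsager reaction term in Coulomb glasses [14]. Here the sum is exact.

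Equation (8) is positive at $B=0$ for every $U>0$. It also shows why a Gaussian treatment does not become accurate at large $L$. The number of moments per localization volume, $2ML^d$, is independent of $L$, so no central limit applies.

For example, take $\hat K=U/(1+q^2L^2)^2$ and $U_{kk}=K(0)$. At $B=0$ and $V\to\infty$,

$$
M=\begin{cases}\dfrac{u}{16\pi L^2(1-u)}\left[1+\dfrac{\operatorname{artanh}\sqrt u}{\sqrt u}\right],&d=2,\\[3mm] \dfrac{u}{32\pi L^3(1-u)}\left[1+\sqrt{\dfrac{2}{1+\sqrt{1-u}}}\,\right],&d=3.\end{cases} \tag{9}
$$

For any $\kappa$, the growth of $M$ as $u\to1^-$ depends on dimension. It is $(1-u)^{-3/2}$ for $d=1$, $|\ln(1-u)|/(1-u)$ for $d=2$, and $(1-u)^{-1}$ for $d\ge3$.

We can also restore the density-density interaction omitted in Ref. [11]. Add $\frac14\sum_{k\ne p}U_{kp}\delta n_k\delta n_p$ to Eq. (1), where $\delta n_k$ is measured from the noninteracting Fermi sea. Suppose that $\hat K\ge0$ and $U_{kk}\ge K(0)$, as holds for overlaps of a common density profile. Then Eq. (8) remains exact after the replacement

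$$
\frac{\hat K^2}{1-N_0\hat K}\ \longrightarrow\ \frac{\hat K^2}{1-N_0\hat K}+\frac{\hat K^2}{1+N_0\hat K}. \tag{10}
$$

The charge channel thus increases the magnetization further.

We now return to Eq. (1) and consider a band of general shape. Assume that $\bar N$ is integrable, nonincreasing and continuously differentiable on $[0,\infty)$. Monotonicity is the global form of the usual condition $N''(0)<0$. Let $\Delta$ be the largest solution of Stoner's equation

$$
\Delta=F(\Delta),\qquad F(y)=U\int_0^y\bar N(x)\,dx. \tag{11}
$$

The clean magnetization is $M_0=\Delta/U$, which vanishes for $u<1$. Put

$$
N_*=\bar N(\Delta),\qquad N_*'=\bar N'(\Delta),\qquad u_*=UN_*,\qquad I_n=\int_q\frac{\hat K^2}{(1-N_*\hat K)^n}.
$$

Concavity of $F$ gives $u_*<1$ whenever $u\ne1$. Each $I_n$ is of order $L^{-d}$. The following is proved in Appendices C and D.

**Result 2.** *Let $u\ne1$ and $B=0$. There is a constant $\ell_0$ such that, as $L\to\infty$ and uniformly in $V\ge(\ell_0L)^d$,*

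$$
\boxed{\,M=M_0+\frac{1}{1-u_*}\left[\frac{N_*U_{kk}}2+\frac{N_*^2I_1}{4}+\frac{N_*'M_0I_2}{4}\right]+o(L^{-d}).} \tag{12}
$$

For $u<1$ the leading term is Eq. (8), whatever the band shape. The Stoner point no longer marks the onset of ferromagnetism. It separates $M\propto L^{-d}$ from $M$ of order one.

For $u>1$, Eq. (12) replaces Eq. (26) of Ref. [11]. The last term in the bracket comes from fluctuations of the exchange field and is nonpositive, so the correction can have either sign. We take $V\to\infty$ and examine two limits.

Near the Stoner point, suppose that $N$ is twice continuously differentiable with $N''(0)<0$, and put $\tau=1-u_*$. Equation (11) gives $\tau\simeq2(u-1)$ and $N_*'M_0\simeq-3\tau/U^2$. At small $q$ we have $1-N_*\hat K\simeq\tau+Q(q)$, with $Q$ a positive definite quadratic form. The small-$q$ part of the bracket is therefore

$$
\frac14\int_q\left[\frac1{\tau+Q}-\frac{3\tau}{(\tau+Q)^2}\right]. \tag{13}
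$$

As $\tau\to0$, the negative term vanishes for $d\ge3$. For $d=2$ it stays bounded while the positive term diverges. Weak ferromagnets are thus enhanced in $d\ge2$, and the coefficient of $L^{-d}$ diverges as $u\to1^+$, whereas that of Ref. [11] stays finite. For $d=1$ the negative term is $3/2$ times the positive one, and the sign is reversed.

Near saturation, take $N(\xi)\propto e^{-\xi^2/2w^2}$ and $U\to\infty$. Then $u_*\to0$, $I_2\simeq h^2$ and $N_*'M_0=-N_*\Delta^2/(Uw^2)$ with $\Delta\to\infty$. The last term in Eq. (12) dominates, and disorder reduces the magnetization.

## IV. FINITE TEMPERATURE CORRELATIONS

The sign of the exchange also decides whether a spin glass can occur. The argument applies to any finite set of levels with $U_{kp}\ge0$, including the actual overlaps of an Anderson Hamiltonian. It uses the permutation expansion of the Heisenberg ferromagnet [15].

Set $B=0$ and fix the occupations. On singly occupied levels, $2\mathbf S_k\cdot\mathbf S_p+\frac12$ is the operator that interchanges the two spins. Hence $e^{-\beta H}$ is a combination of permutation operators $\pi$ with nonnegative coefficients.

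If $\pi$ has $c$ cycles, then $\operatorname{Tr}(\pi S^z_kS^z_p)$ equals $2^c/4$ when $k$ and $p$ lie on the same cycle, and vanishes otherwise. Using rotation invariance and summing over occupations gives $0\le\langle\mathbf S_k\cdot\mathbf S_p\rangle\le1/4$ for $k\neq p$. Therefore, in every sample and at every temperature,

$$
\sum_{k\ne p}\langle\mathbf S_k\cdot\mathbf S_p\rangle^2\le\frac14\sum_{k\ne p}\langle\mathbf S_k\cdot\mathbf S_p\rangle. \tag{14}
$$

Dividing by $V^2$ shows that Edwards–Anderson long-range order implies ferromagnetic long-range order. Dividing by $V$ shows that the spin-glass susceptibility cannot diverge while the uniform susceptibility is finite. The spin-glass phase of Ref. [11] is thus a consequence of the negative couplings introduced by the Gaussian substitution.

## V. DISCUSSION

We have computed the zero-temperature magnetization of the model (1)–(2) without the mean-field decoupling, Gaussian couplings, infinite range or replica symmetry used in Ref. [11]. The disorder-induced ferromagnetism proposed there survives and extends to every $U>0$.

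Two assumptions define the model, and we have not derived them from the Hubbard Hamiltonian. The first is that the levels are independent. Poisson statistics is established in the localized phase on scales much larger than $L$ [16], but we neglect correlations within a localization volume.

The second assumption, shared with Ref. [11], is that matrix elements which change the occupations can be dropped. These elements generate antiferromagnetic superexchange, which can be comparable to the direct exchange [17]. They must matter in the nearest-neighbor chain, where the Lieb–Mattis theorem forbids ferromagnetism [18]. Spin-glass order has also been found in Hartree–Fock calculations that retain them [19]. Equation (14) shows that a spin glass requires terms beyond Eq. (1).

Within the model, we have not treated the point $u=1$ or determined a Curie temperature. At small $u$ the moments align through exponentially weak couplings, so any ordering temperature should be very low.

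## Appendix A: Details of the Cavity Equations

Here $\bar N$ is integrable, so there are finitely many levels almost surely.

We begin with the standard monotonicity argument for supermodular functions [20]. Since $J\ge0$,

$$
G_f(A\cup A')+G_f(A\cap A')\ge G_f(A)+G_f(A').
$$

A union of maximizers is therefore a maximizer, so $A_f$ is well defined. Let $f'\ge f$, and let $A'$ maximize $G_{f'}$ over the same or a larger collection of levels. Then

$$
G_{f'}(A_f\cup A')-G_{f'}(A')\ge G_f(A_f\cup A')-G_f(A')\ge G_f(A_f)-G_f(A_f\cap A')\ge0 .
$$

So $A_f\cup A'$ is also a maximizer. It follows that $A_f$ and $\Phi_f$ can only increase when $f$ is raised or levels are added.

The function $t\mapsto\Gamma(f+tJ_r)$ is convex and piecewise linear, with slope $\Phi_{f+tJ_r}(r)$. This proves the second equality in Eq. (5). Hence $Y_f$ has the same monotonicity, and

$$
f(r)+\Phi_f(r)\le Y_f(r)\le f(r)+\Phi_{f+J_r}(r). \tag{A1}
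$$

Insert a level $(r,x)$. The best value of $G_f$ among sets containing it is $f(r)-x+\Gamma(f+J_r)$. Among sets not containing it, the best value is $\Gamma(f)$. The level is thus magnetic if $x<Y_f(r)$ and nonmagnetic if $x>Y_f(r)$. In the first case the other magnetic levels are $A_{f+J_r}$.

The Mecke equation [21] states that, for a Poisson process $\mathcal P$ of intensity $\mu$ and a nonnegative or integrable function $g$,

$$
\mathbb E\sum_{w\in\mathcal P}g(w,\mathcal P)=\int\mu(dw)\,\mathbb E\,g(w,\mathcal P\cup\{w\}). \tag{A2}
$$

In our case $\mu=2\bar N(x)\,dx\,d^dr$. Applying Eq. (A2) to the magnetic levels in a region and integrating over $x$ gives Eq. (6). Averaging Eq. (5) and using $\mathbb E\Phi_f=J\rho_f$ gives Eq. (7).

## Appendix B: Solution for a Constant Density of States

Put $\nu=2N_0$, so that $\nu\int J=u<1$. Define

$$
\chi=\nu(1-\nu J)^{-1},\qquad \sigma(r)=\tfrac12(J\chi J_r)(r),\qquad \rho^*_f=\chi(f+\sigma). \tag{B1}
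$$

The Neumann series for $\chi$ converges on bounded functions and preserves positivity. Since $\rho^*_{f+tJ_r}=\rho^*_f+t\chi J_r$, we have $(\mathcal T\rho^*)_f=J\rho_f^*+\sigma$. Using $\nu(1+J\chi)=\chi$ gives

$$
\rho^*_f=\nu f+\nu(\mathcal T\rho^*)_f. \tag{B2}
$$

We need a comparison principle:

$$
D\le\nu\mathcal TD\ \ \text{and}\ \ \|D_f\|_\infty\le C(1+\|f\|_\infty)\ \text{ for all } f\quad\Longrightarrow\quad D\le0. \tag{B3}
$$

To prove it, note that $(\nu\mathcal T)^n$ is a positive average of total weight $u^n$ over fields bounded by $\|f\|_\infty+n\|J\|_\infty$. Hence $D_f\le Cu^n(1+\|f\|_\infty+n\|J\|_\infty)$, which tends to zero.

For an integrable $\bar N\le N_0$ we have $\mathcal N(y)\le\nu y$. Equations (6) and (7) give $\rho_f\le\nu f+\nu(\mathcal T\rho)_f$, and $\rho_f\le\mathcal N(\infty)$ is bounded. Applying Eq. (B3) to $\rho-\rho^*$ yields $\rho\le\rho^*$. This is the upper bound in Result 1.

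For the flat band, $\mathcal N(y)=\nu\min(y,W)$. As $W$ increases, levels are added, so $A_f$, $Y_f$ and $\rho_f$ increase. The bound $\rho\le\rho^*$ shows that the limiting set $A_f$ is finite almost surely. By monotone convergence in Eqs. (6) and (7), the limiting $\rho$ satisfies Eq. (B2). Applying Eq. (B3) to $\rho^*-\rho$ yields $\rho=\rho^*$.

On the torus, $\sigma$ is constant:

$$
\sigma=\frac12\int_q\frac{\nu\hat J^2}{1-\nu\hat J}=\frac{N_0}4\int_q\frac{\hat K^2}{1-N_0\hat K}.
$$

For constant $f$ we obtain $M=\rho_f/2=N_0(f+\sigma)/(1-u)$, which is Eq. (8).

The proof of $\rho=\rho^*$ did not use translation invariance. It holds on any finite measure space with a bounded symmetric kernel $J\ge0$ satisfying $\nu\int J=u<1$.

We use this to prove Eq. (10). Let $s_k=\operatorname{sgn}\xi_k$. A singly occupied level has $\delta n_k=s_k$, and any other level has $\delta n_k=0$ or $2s_k$. Let $\mathcal D$ be the set of levels with $\delta n_k=2s_k$, and let all moments be aligned. Making the levels of $\mathcal D$ singly occupied lowers the energy by

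$$
\sum_{k\in\mathcal D}\big(x_k+\tfrac12U_{kk}+B\big)+\frac14\sum_{k\ne p\in\mathcal D}U_{kp}(3s_ks_p+1)+\frac12\sum_{k\in\mathcal D,\,p\in A}U_{kp}(s_ks_p+1).
$$

Since $s_ks_p+1\ge0$, this is at least $\sum_{\mathcal D}x_k+\frac12\sum_{k,p\in\mathcal D}U_{kp}s_ks_p$. The hypotheses make the matrix $(U_{kp})$ positive semidefinite, so $\mathcal D$ is empty in the ground state.

What remains is Eq. (3) for two species $s=\pm1$, each with $\nu=N_0$. The coupling is $K$ between opposite species and zero within a species, so again $\nu\int J=u$. Only loops of even length contribute to $\sigma$, which gives

$$
\sigma=\frac{N_0}2\int_q\frac{\hat K^2}{1-N_0^2\hat K^2}.
$$

Summing the densities of the two species gives $M=N_0(f+\sigma)/(1-u)$. Partial fractions give Eq. (10).

## Appendix C: Concentration of the Exchange Field

Assume the hypotheses of Result 2 and put $\varepsilon=L^{-d}$, so that $\|J\|_\infty=O(\varepsilon)$. Call an event *rare* if its probability is at most $Ce^{-cL^d}$, with constants independent of $V$ and $r$. We prove the following statement.

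*For each $\eta>0$ there is $\delta>0$ with this property. For each $r$, outside a rare event,*

$$
|\Phi_f(r)-\Delta|\le\eta\quad\text{and}\quad|Y_f(r)-\Delta|\le\eta\qquad\text{for all }0\le f\le\delta. \tag{C1}
$$

For large $L$, Eq. (A1) gives $\Phi_0\le\Phi_f\le Y_f\le\delta+\Phi_{2\delta}$. It is therefore enough to bound $\Phi$ from above at small constant fields, and from below at zero field.

Define $\Theta_y(r)=\sum_{k:\,x_k\le y}J(r-r_k)$ for $0\le y\le\infty$. This is a Poisson sum with mean $F(y)$ and terms of size $O(\varepsilon)$. For $|\lambda|\le1/\varepsilon$,

$$
\ln\mathbb Ee^{\lambda(\Theta_y-F(y))}=\mathcal N(y)\int(e^{\lambda J}-1-\lambda J)\le C\lambda^2\varepsilon.
$$

By Chernoff's bound, any fixed deviation of $\Theta_y(r)$ from $F(y)$ is rare. Its moments are also uniformly bounded.

*Upper bound.* Fix $\theta>0$. Call $y$ admissible if $\{\Phi_g(r)>y\}$ is rare for every constant field $g<\theta$. Since $\Phi_g\le\Theta_\infty$, the value $F(\infty)+\theta$ is admissible.

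Suppose that $y$ is admissible. By Eq. (A1), applied with a slightly larger constant field, $\{Y_g(r)>y+\theta\}$ is rare. We have

$$
\Phi_g(r)\le\Theta_{y+\theta}(r)+\sum_{k\in A_g,\ x_k>y+\theta}J(r-r_k).
$$

By Eq. (A2), the last sum has mean at most $F(\infty)\,\mathbb P(Y_g>y+\theta)$. By Markov's inequality it exceeds $\theta/2$ only rarely. Hence $F(y+\theta)+\theta$ is admissible.

Iterating this map from $F(\infty)+\theta$ approaches its largest fixed point. As $\theta\to0$, every limit of these fixed points solves Eq. (11) and so is at most $\Delta$. For small $\theta$, finitely many steps therefore reach a value below $\Delta+\eta/2$. Choosing $\delta<\min(\theta,\eta)/2$ proves the upper bound.

*Lower bound.* Only $u>1$ needs proof. Suppose that $\{\Phi_0(r)<y\}$ is rare. We have

$$
\Phi_0(r)\ge\Theta_y(r)-\sum_{k\notin A_0,\ x_k\le y}J(r-r_k).
$$

The last sum has mean at most $F(\infty)\,\mathbb P(Y_0<y)$, and $Y_0\ge\Phi_0$. Hence $\{\Phi_0(r)<F(y)-\theta\}$ is rare for every $\theta>0$. Since $F(y)>y$ on $(0,\Delta)$, finitely many steps lead from any positive starting value to $\Delta-\eta$.

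It remains to find a starting value. Let $\mathcal Q$ be a cube of side $\ell_0L$ centered at $r$. Choose $\ell_0$ so large that $N_0\bar U>1$, where $\bar U=|\mathcal Q|^{-1}\iint_{\mathcal Q\times\mathcal Q}K$. This is possible because $\bar U\to U$ as $\ell_0\to\infty$, even without periodization. Let $A$ consist of the levels in $\mathcal Q$ with $x_k\le y$. For small fixed $y$,

$$
\mathbb EG_0(A)=|\mathcal Q|\Big[\tfrac14\bar U\mathcal N(y)^2-2\int_0^yx\bar N\,dx\Big]=|\mathcal Q|N_0y^2\big[N_0\bar U-1+o(1)\big]>0 .
$$

Divide $\mathcal Q$ into a fixed large number of subcubes, and replace $J$ by its minimum on each pair of subcubes. By continuity of $\kappa$, the mean stays above $cL^d$. The resulting lower bound on $G_0(A)$ depends only on finitely many Poisson counts and on $\sum_Ax_k$, each of which obeys a Chernoff bound. Thus $G_0(A)\ge c'L^d$ outside a rare event.

Every set satisfies $G_0(A)\le\frac12\|J\|_\infty|A|^2$. The maximizer among the levels in $\mathcal Q$ therefore contains at least $c''L^d$ levels. By monotonicity they belong to $A_0$. Strict positivity of $\kappa$ now bounds $\Phi_0(r)$ below by a positive constant, which completes the proof.

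## Appendix D: Details of Obtaining the $L^{-d}$ Correction

Put $\nu=2N_*$, $\nu'=2N_*'$ and $\bar\rho=\mathcal N(\Delta)=2M_0$. Define $\chi$ and $\sigma$ by Eq. (B1) with this $\nu$, so that $\sigma=N_*I_1/4$.

All fields $\Phi_f$ and $Y_f$ with $f\le\delta$ are bounded by $\delta+\Theta_\infty$. By the Cauchy–Schwarz inequality, rare events contribute only exponentially small amounts to the averages below. We denote such amounts by $e_L$. All estimates are uniform in position and volume.

If $y\le y'$ are two of the fields in Eq. (C1), the mean value theorem gives

$$
\big|\mathbb E[\mathcal N(y')-\mathcal N(y)]-\nu\,\mathbb E(y'-y)\big|\le C\eta\,\mathbb E(y'-y)+e_L. \tag{D1}
$$

*Linear response.* Fix $m$, take $0\le f\le m\varepsilon$, and put $D_g=\rho_{g+f}-\rho_g$. Equation (7) gives $\mathbb E(Y_{g+f}-Y_g)=f+(\mathcal TD)_g$.

Let $\nu_+=\nu+C\eta$ and $\nu_-=\max(\nu-C\eta,0)$, with $\eta$ so small that $\nu_+U/2<1$. For $0\le g\le\delta/2$ and large $L$, Eqs. (6) and (D1) give

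$$
\nu_-\big[f+(\mathcal TD)_g\big]-e_L\le D_g\le\nu_+\big[f+(\mathcal TD)_g\big]+e_L.
$$

Each application of $\mathcal T$ raises $g$ by at most $O(\varepsilon)$. Starting from $g=0$, we can therefore iterate these inequalities at least $cL^d$ times. Since $0\le D\le\mathcal N(\infty)$, the remainder is exponentially small.

It follows that, up to $e_L$, $D_0$ lies between the two functions $\nu_\pm(1-\nu_\pm J)^{-1}f$. Both differ from $\chi f$ by $O(\eta\varepsilon)$. As $\eta$ is arbitrary,

$$
\rho_f=\rho_0+\chi f+o(\varepsilon)\qquad\text{uniformly in }0\le f\le m\varepsilon. \tag{D2}
$$

*Mean density.* Write $\Phi=\Phi_0$, $Y=Y_0$, $X=\Phi-\Delta$ and $v=\mathbb EX^2$. By translation invariance, $\rho_0$ is constant and $\mathbb EX=\frac U2(\rho_0-\bar\rho)$. Equations (7) and (D2) give

$$
Y-\Phi\ge0,\qquad\mathbb E(Y-\Phi)=\sigma+o(\varepsilon)=O(\varepsilon). \tag{D3}
$$

By Eq. (D1), $\rho_0=\mathbb E\mathcal N(\Phi)+\nu\sigma+o(\varepsilon)$. Taylor's theorem and Eq. (C1) give

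$$
\mathbb E\mathcal N(\Phi)=\bar\rho+\nu\,\mathbb EX+\tfrac12\nu'v+o(v+\varepsilon).
$$

Combining these and using $\nu U/2=u_*$, we obtain

$$
(1-u_*)(\rho_0-\bar\rho)=\nu\sigma+\tfrac12\nu'v+o(v+\varepsilon). \tag{D4}
$$

*Fluctuations.* Let $\mathcal C(r-r'')=\mathbb E[X(r)X(r'')]$. Inserting a magnetic level at $r'$ raises $X(r'')$ by

$$
Z=J(r''-r')+\Phi_{J_{r'}}(r'')-\Phi_0(r'')\ge0.
$$

By Eq. (D2), $\mathbb EZ=(J+J\chi J)(r''-r')+o(\varepsilon)=O(\varepsilon)$.

Apply Eq. (A2) to the sum defining $\Phi(r)$ in $\mathbb E[\Phi(r)X(r'')]$, and use $\Delta=\bar\rho\int J$. This gives

$$
\mathcal C(r-r'')=\int d^dr'\,J(r-r')\,\mathbb E\Big\{\big[\mathcal N(Y(r'))-\bar\rho\big]X(r'')+\mathcal N(Y(r'))\,Z\Big\}.
$$

Outside a rare event, $|\mathcal N(Y(r'))-\bar\rho|\le C\eta$. Since $Z\ge0$, the second term in braces has mean $\bar\rho\,\mathbb EZ+o(\varepsilon)$.

In the first term, write $\mathcal N(Y(r'))-\bar\rho=\nu X(r')+R$. Outside a rare event,

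$$
|R\,X(r'')|\le C\eta\big[Y(r')-\Phi(r')+X(r')^2\big].
$$

By Eq. (D3), the mean of the first term is $\nu\,\mathcal C(r'-r'')+o(v+\varepsilon)$. Since $J+J\chi J=J(1-\nu J)^{-1}$, we find, in the supremum norm,

$$
(1-\nu J)\,\mathcal C=\bar\rho\,J^2(1-\nu J)^{-1}+o(v+\varepsilon).
$$

The inverse of $1-\nu J$ has norm at most $(1-u_*)^{-1}$. Inverting and evaluating at zero separation gives $v=\bar\rho I_2/4+o(v+\varepsilon)$. Hence $v=O(\varepsilon)$, and

$$
v=\tfrac12M_0I_2+o(\varepsilon). \tag{D5}
$$

Finally, Eq. (D2) with $f=U_{kk}/2$ gives

$$
2M=\rho_0+\frac{\nu U_{kk}}{2(1-u_*)}+o(\varepsilon).
$$

Substituting Eqs. (D4) and (D5) yields Eq. (12).
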